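\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\rhp}{\mathbb{H}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\classB}{\mathcal{B}}
\newcommand{\classS}{\mathcal{S}}
\newcommand{\Julia}{\mathcal{J}}
\newcommand{\Haus}{\mathcal{H}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Karpi\'nska's paradox in the Eremenko-Lyubich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an entire function with bounded singular set and arbitrary growth. If every escaping point eventually lies on a hair, we prove that the endpoints carry the full Hausdorff dimension of the escaping set and that the hairs have zero area. In particular, every disjoint-type Cantor bouquet Julia set has its dimension concentrated on its endpoints, although each hair may have dimension $2$. Without the hypothesis, Karpi\'nska's paradox can be reversed: the hairs can have infinite area while the remaining escaping points have dimension at most $1$.
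\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function. Its Julia set $\Julia(f)$ consists of the points near which the iterates $f^n$ are not normal, and its escaping set $I(f)$ consists of the points whose iterates tend to $\infty$. For $f(z)=\lambda e^z$ with $0<\lambda<1/e$, the Julia set is a disjoint union of curves, called hairs, each joining a finite endpoint to $\infty$. McMullen \cite{McM} showed that this set has Hausdorff dimension $2$. In 1999 Karpi\'nska \cite{Kar} discovered that it drops to dimension $1$ when the endpoints are removed. Her ``dimension paradox'' was extended to all exponential maps by Schleicher and Zimmer \cite{SZ}, to cosine maps by Schleicher \cite{Sch}, and to Zorich maps by Bergweiler \cite{Berg}. Bergweiler and Wang \cite{BW} refined it using gauge functions.

Let $S(f)$ be the closure of the set of critical and finite asymptotic values. The function belongs to the Eremenko-Lyubich class $\classB$ if $S(f)$ is bounded, and to the Speiser class $\classS$ if $S(f)$ is finite. It is of disjoint type if $f(\overline D)\subset D$ for some bounded Jordan domain $D\supset S(f)$. Bara\'nski \cite{Bar} proved the paradox for all disjoint-type functions of finite order. Like the earlier results, his theorem is proved by computing the two dimensions separately.

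For infinite order there is no single value to compute. Stallard \cite{Sta} showed that Julia sets in $\classB$ have every dimension in $(1,2]$. Albrecht and Bishop \cite{AB} found Julia sets in $\classS$ with dimension arbitrarily near $1$, and Fu and Su \cite{FS} found escaping sets in $\classS$ of every dimension in $[1,2]$. The examples in \cite{AB} are Cantor bouquets (ambiently homeomorphic to the exponential Julia set above). That paper ends by predicting that their dimension is concentrated on the endpoints, on the grounds that the hairs should have dimension $1$. We will see that this conclusion holds for every disjoint-type Cantor bouquet, although the suggested reason does not.

A \emph{ray tail} is a curve $\gamma:[0,\infty)\to I(f)$ such that each $f^n\circ\gamma$, $n\ge0$, is injective and tends to $\infty$, and $f^n\to\infty$ uniformly on $\gamma$. Let $H(f)$, the hairs without endpoints, be the set of $z$ such that $f^n(z)=\gamma(t)$ for some $n\ge 0$, some ray tail $\gamma$ and some $t>0$. Put $E(f)=I(f)\setminus H(f)$. Following \cite{BR}, $f$ is \emph{criniferous} if every escaping point has an iterate on a ray tail; then $E(f)$ is the set of escaping endpoints. Finite-order functions in $\classB$ and their compositions are criniferous, but not all functions in $\classB$ are \cite{RRRS}. A gauge is a continuous increasing function $h$ with $h(0)=0$, and $\Haus^h$ is the corresponding Hausdorff measure.

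\begin{thm}\label{main}
Suppose $f\in\classB$ is criniferous and $h$ is any gauge. Then either $\Haus^h(H(f))=0$, or $\Haus^h$ is not $\sigma$-finite on $E(f)$. In particular, $H(f)$ has zero area and $\dim E(f)=\dim I(f)$.
\end{thm}

\begin{cor}\label{bouquet}
Suppose $f$ is of disjoint type and every component of $\Julia(f)$ is an arc to $\infty$; for example, $\Julia(f)$ is a Cantor bouquet. Then the endpoints have the same Hausdorff dimension as $\Julia(f)$, and the non-endpoints have zero area.
\end{cor}

This confirms the prediction about the endpoints in \cite{AB}. The next two theorems show that the conclusion cannot be strengthened to $\dim H(f)<\dim E(f)$, and that the hypothesis cannot be removed.

\begin{thm}\label{thick}
There is a disjoint-type function whose Julia set is a Cantor bouquet in which every hair has Hausdorff dimension $2$.
\end{thm}

\begin{thm}\label{reverse}
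For any $\delta>0$ there is a disjoint-type function $f$ such that $H(f)$ has infinite area, while
\[
\dim E(f)\le 1\qquad\text{and}\qquad \dim\big(\Julia(f)\setminus H(f)\big)\le1+\delta .
\]
\end{thm}

\begin{cor}\label{speiser}
There is a $g\in\classS$ with two singular values such that $H(g)$ has positive area.
\end{cor}

The proof of Theorem \ref{main} computes neither dimension. In logarithmic coordinates one may translate an orbit by a multiple of $2\pi i$ at any time. We do this at random, at all large times, and by small hyperbolic distances. The effect on the starting point is a bi-Lipschitz map of the plane, and we show that this map almost surely sends a given point to an endpoint. The only obstruction would be a hair that spirals very quickly. Translating such a hair folds it, and infinitely many folds produce a component of the Julia set that is not an arc. Producing non-arcs by repeated folding is an idea from \cite{RRRS} and \cite{Rarc}. Theorem \ref{reverse} comes from a tract that spirals in just this way.

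Sections \ref{log}--\ref{proof main} prove Theorem \ref{main} and Corollary \ref{bouquet}. Section \ref{models} recalls how to turn a tract into an entire function, and Sections \ref{zigzag}--\ref{rare} build the examples. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The constants $C$ and $c>0$ may change from line to line. We put $\rhp_Q=\{\Real z>Q\}$ and $\rhp=\rhp_0$.

\section{Logarithmic coordinates}\label{log}

Suppose $f\in\classB$. After conjugating by a dilation, $S(f)$ and $f(0)$ lie in the unit disk. The components of $\{z:|f(e^z)|>1\}$ are called tracts. They lie in some right half-plane and are permuted by $z\mapsto z+2\pi i$, and each is disjoint from its own translates. There is a $2\pi i$-periodic map $F$ with $\exp\circ F=f\circ\exp$ that sends each tract $T$ conformally onto $\rhp$; see \cite{EL}. Each inverse branch $G:\rhp\to T$ satisfies $\Real G(w)\to\infty$ as $w\to\infty$. A vertical line meets $T$ in length at most $2\pi$, so Koebe's theorem gives
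\begin{equation}\label{EL}
|G'(w)|\le 4\pi/\Real w .
\end{equation}
In particular, $G$ contracts distances in $\rhp_{8\pi}$ by a factor of at least $2$.

We write $z_n$ for the iterates of $z$. The \emph{address} of $z$ is the sequence of tracts containing $z_0,z_1,\dots$. Let $J_Q=\{z:\Real z_n\ge Q\text{ for all }n\ge0\}$. If $Q>8\pi$, two points of $J_Q$ with the same address coincide whenever their orbits stay a bounded distance apart. We call this \emph{uniqueness of shadowing}.

Choose $\kappa>0$ so that all the translated tracts $T+\kappa$ lie in $\rhp_{100}$, and set $F_0(z)=F(z-\kappa)$. This is the logarithmic transform of the disjoint-type function $f_\kappa(z)=f(e^{-\kappa}z)$. The set $X$ where all iterates of $F_0$ are defined is closed and equals $\exp^{-1}\Julia(f_\kappa)$. Its components are the non-empty sets $X_s$ of points with a given address $s$; see \cite{Rarc}. Uniqueness of shadowing also holds in $X$.

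We use two known results. The first is due to Rempe \cite[Section 3]{Rrig}. For all large $Q$ there is a homeomorphism $\theta$ from $J_Q$ onto a subset of $X$ with
\[
\theta\circ F=F_0\circ\theta,\qquad|\theta(z)-z|\le2\kappa .
\]
It maps points of a tract $T$ into $T+\kappa$, and its image contains every point whose $F_0$-orbit stays in $\rhp_{Q+2\kappa}$. We fix such a $Q\ge100+10\kappa$. The second result is due to Pardo-Sim\'on and Rempe \cite{PR}: a disjoint-type function is criniferous if and only if every component of its Julia set is an arc joining a finite endpoint to $\infty$.

From here to the end of the proof of Theorem \ref{main}, $f$ is criniferous. A high iterate of any ray tail lifts to the domain of $\theta$, and the same holds for $\theta^{-1}$. Hence $f_\kappa$ is criniferous too, and each non-empty $X_s$ is an arc to $\infty$. For $y\in X_s$, let $e(y)$ be the finite endpoint of $X_s$.

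\begin{lem}\label{borel}
The map $y\mapsto e(y)$ is Borel. If $z\in J_Q$ and $e^z\in H(f)$, then $\theta(z)$ is not an endpoint.
\end{lem}

\begin{proof}
The continuum $K(y)=X_s\cup\{\infty\}$ is an upper semicontinuous, and hence Borel, function of $y$. Its endpoint is the only $p\in K(y)$ such that no proper subcontinuum contains both $p$ and $\infty$. For each $m$, consider the pairs $(K,p)$ for which some subcontinuum containing $p$ and $\infty$ has Hausdorff distance at least $1/m$ from $K$. These form a closed set. So $e$ has a Borel graph and is Borel.

If $e^z\in H(f)$, then some $z_n$ is an interior point of an arc in $J_Q$. Thus $F_0^n(\theta(z))$ is not an endpoint. Since $F_0$ maps each arc $X_s$ homeomorphically onto another, neither is $\theta(z)$.
\end{proof}

\section{Two length-area estimates}\label{LA}

Part (a) of the next lemma is a form of Wolff's classical lemma. We call the semicircles it provides \emph{short}.

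\begin{lem}\label{length area}
There is an absolute constant $C_0$ with the following properties. Suppose $G$ maps $\rhp$ conformally onto a domain $T$ disjoint from its translates by $2\pi i(\integers\setminus\{0\})$.
\begin{enumerate}
\item[(a)] For $a\in i\mathbb R$ and $t>0$ there is an $r\in(t,2t)$ such that $G$ maps the semicircle $\{w\in\rhp:|w-a|=r\}$ into $D(G(a+t),C_0)$.
\item[(b)] For $p\in\rhp$, $x>0$ and $L\ge C_0$, the set of $y\in[-x,x]$ with
\[
\diam G([p+iy,\,p+iy+x])\ge L
\]
has measure at most $C_0x/L$.
\end{enumerate}
\end{lem}

\begin{proof}
Estimate \eqref{EL} applies to $G$, and $T$ meets any disk of radius $L$ in area at most $4\pi L$.

(a) The image of each semicircle passes within $4\pi\log2<9$ of $G(a+t)$. If all these images leave $D(G(a+t),L)$, each has length at least $L-9$ in this disk. The Cauchy-Schwarz inequality and integration against $dr/r$ give $(L-9)^2\log2\le4\pi^2L$. So $L$ is bounded.

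(b) The right end of each segment maps to within $4\pi$ of $G(p+x)$. For the $y$ in question, the image segment therefore has length at least $L/4$ inside $D(G(p+x),L/2)$. If these $y$ have measure $m$, Cauchy-Schwarz gives $m(L/4)^2\le 2\pi Lx$.
\end{proof}

\section{Arcs cannot spiral too quickly}\label{key sec}

This section contains the topological part of the proof. All iterates here are iterates of $F_0$. Given $z\in X_s$, let $G_n$ be the inverse branch with $G_n(z_{n+1})=z_n$, and put $\Pi_{m,n}=G_m\circ\dots\circ G_{n-1}$. For every $Y\subset\rhp$,
\begin{equation}\label{contract}
\diam\Pi_{m,n}(Y)\le2^{m+1-n}\diam G_{n-1}(Y).
\end{equation}

\begin{lem}\label{key}
If $z\in X_s$ is not the endpoint $e=e(z)$, then
\[
\diam G_{n-1}\big([e_n,\,e_n+\Real z_n]\big)\ge(3/2)^n
\]
for infinitely many $n$.
\end{lem}

\begin{proof}
Suppose not. Put $a_n=i\Imag e_n$, $u_n=\Real e_n+\Real z_n$ and $t_n=|z_n-a_n|$. By \eqref{contract}, $\Pi_{m,n}(a_n+u_n)\to e_m$ as $n\to\infty$, for each fixed $m$. All semicircles below are centered at $a_n$ and are short for $G_{n-1}$. By \eqref{EL} and \eqref{contract}, if their radii are comparable to $u_n$, their images under $\Pi_{m,n}$ converge to the point $e_m$. Let $\alpha_n$ be such a semicircle with radius in $(2u_n,4u_n)$.

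We claim that $t_n/u_n\to\infty$. Otherwise, for infinitely many $n$, some short semicircle of radius $\simeq u_n$ separates $z_n$ from $\infty$. It meets the subarc from $z_n$ to $\infty$. Applying $\Pi_{0,n}$ gives points of the subarc from $z$ to $\infty$ that converge to $e$, which is impossible.

Choose short semicircles $\beta_n$ and $\beta_n'$ with radii in $(t_n/4,t_n/2)$ and $(t_n,2t_n)$. For large $n$, the first meets the subarc from $e_n$ to $z_n$, and the second meets the subarc from $z_n$ to $\infty$. Thus $\Pi_{m,n}(\beta_n\cup\beta_n')$ meets both subarcs determined by $z_m$, and its diameter tends to zero. In summary,
\begin{equation}\label{limits}
\Pi_{m,n}(\alpha_n)\to e_m,\qquad\Pi_{m,n}(\beta_n)\to z_m\qquad(n\to\infty).
\end{equation}

Choose $k_n\in\integers$ with $|\Imag z_n+2\pi k_n-\Imag e_n|\le\pi$. Then $2\pi|k_n|\ge t_n-u_n-\pi$. For large $n$ the following hold:
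\begin{itemize}
\item $\alpha_n$ lies inside $\beta_n$;
\item $\overline D(z_n,1)+2\pi ik_n$ lies inside $\alpha_n$;
\item $\overline D(e_n,1)+2\pi ik_n$ lies outside $\beta_n$.
\end{itemize}
So translation by $2\pi ik_n$ reverses the order of the two points.

Let $\eta=\min(1,|z-e|/3)$, and redefine $k_0=0$. Using \eqref{limits}, pick $0=n_0<n_1<\cdots$ so that the three statements hold at $n_1,n_2,\dots$, and so that the maps $\Psi_j=\Pi_{n_j,n_{j+1}}+2\pi ik_{n_j}$ satisfy
\begin{align*}
\Psi_j(\alpha_{n_{j+1}})&\subset A_j:=\overline D(e_{n_j},\eta)+2\pi ik_{n_j},\\
\Psi_j(\beta_{n_{j+1}})&\subset B_j:=\overline D(z_{n_j},\eta)+2\pi ik_{n_j}.
\end{align*}
Say that a curve to $\infty$ has an $\ell$-fold at stage $j$ if it passes, in order, through $\ell$ points lying alternately in $A_j$ and $B_j$, with the last in $B_j$.

Suppose a curve in $\rhp$ has an $\ell$-fold at stage $j+1$. Add one more point on it near $\infty$. This gives $\ell+1$ points lying alternately inside $\alpha_{n_{j+1}}$ and outside $\beta_{n_{j+1}}$, with the last one outside. The curve therefore passes through $\ell+1$ points lying alternately on these two semicircles, with the last on $\beta_{n_{j+1}}$. Its image under $\Psi_j$ has an $(\ell+1)$-fold at stage $j$.

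For $1\le N\le\infty$, modify $s$ by translating its tract number $n_j$ by $2\pi ik_{n_j}$, for every $j\le N$. Let $Y^N_j$ be the set of points of $X$ whose address is this sequence with its first $n_j$ entries deleted. Then $Y_j^N=\Psi_j(Y^N_{j+1})$ for $j<N$. For finite $N$ the arc $Y^N_N$ contains the center of $B_N$, so $Y^N_j$ meets $B_j$ for all $j\le N$. Since $X$ is closed and the address is continuous on $X$, letting $N\to\infty$ shows that $Y_j^\infty$ meets $B_j$.

Thus $Y^\infty_j$ is an arc to $\infty$ with a $1$-fold at stage $j$, and so $Y_0^\infty$ has a $(j+1)$-fold at stage $0$. This holds for every $j$. But an arc on the sphere cannot travel arbitrarily often between two disjoint closed disks.
\end{proof}

\section{Shifting orbits by bi-Lipschitz maps}\label{shift sec}

We return to the iterates of $F$. Fix $b\in[0,1)$ and a large integer $N$. Let $A\subset J_{Q+3}$ be a compact set such that
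\begin{equation}\label{margin}
\dist(\log\Real z_n-b,\,\integers)\ge n^{-2}\qquad(z\in A,\ n\ge N).
\end{equation}
Put $m_n(z)=\lfloor\log\Real z_n-b\rfloor$. An array of integers $k=(k_{n,m})_{n\ge N,\,m\in\integers}$ is \emph{admissible} if $|k_{n,m}|\le n^{-4}e^m$. For $z\in A$ we write $k_n(z)=k_{n,m_n(z)}$ if $n\ge N$, and $k_n(z)=0$ if $n<N$.

\begin{lem}\label{shift}
Suppose $N$ is large enough, depending only on $Q$. For each admissible $k$ there is a bi-Lipschitz map $\Phi_k$ of the plane with the following property. If $z\in A$ has address $(T_n)$, then $\Phi_k(z)\in J_Q$ has address $(T_n+2\pi ik_n(z))$, and
\begin{equation}\label{close}
|F^n(\Phi_k(z))-z_n-2\pi ik_n(z)|\le1\qquad(n\ge0).
\end{equation}
\end{lem}

\begin{proof}
Let $g_n$ be a smooth real function on $(0,\infty)$ that equals $2\pi k_{n,m}$ where $\log x-b\in[m+n^{-2},m+1-n^{-2}]$. We can arrange that
\[
|g_n(x)|\lesssim n^{-4}x,\qquad|g_n'(x)|\lesssim n^{-2},
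\]
and, for large $N$, that $g_n=0$ on $(0,Q+1]$. Let $\chi$ be a smooth cutoff with $0\le\chi\le1$ that vanishes on $(-\infty,Q+1]$ and equals $1$ on $[Q+2,\infty)$.

Suppose $z_0,\dots,z_n$ are defined and lie in $\rhp_Q$. By \eqref{EL}, the branch $\Pi$ of $F^{-n}$ sending $z_n$ to $z$ is univalent on $D(z_n,\Real z_n/2)$. Put
\[
\Delta_n(z)=\Pi\big(z_n+ig_n(\Real z_n)\big)-z,\qquad\chi_n(z)=\prod_{j<n}\chi(\Real z_j),
\]
and $S_n(z)=z+\chi_n(z)\Delta_n(z)$. Put $S_n(z)=z$ at all other points. The function $S_n-\mathrm{id}$ is supported in the closed set where $\Real z_j\ge Q+1$ for all $j\le n$, so $S_n$ is smooth on the plane.

Koebe's distortion theorem gives
\[
|\Delta_n(z)|\lesssim\frac{n^{-4}\Real z_n}{|(F^n)'(z)|},\qquad\|D\Delta_n(z)\|\lesssim n^{-2}.
\]
By \eqref{EL},
\[
|\nabla\chi_n(z)|\lesssim\sum_{j<n}|(F^j)'(z)|\le2|(F^{n-1})'(z)|\lesssim\frac{|(F^n)'(z)|}{\Real z_n}.
\]
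Hence $S_n-\mathrm{id}$ is $O(n^{-2})$-Lipschitz and has size $O(2^{-n})$. For large $N$, the maps $S_n\circ\dots\circ S_N$ converge uniformly to a bi-Lipschitz map $\Phi_k$.

Now let $z\in A$. By periodicity, $S_N,\dots,S_{n-1}$ do not change the orbit from time $n$ on. Provided the cutoff equals $1$, the map $S_n$ then replaces $z_n$ by $z_n+2\pi ik_n(z)$. It moves the $j$th iterate, for $j<n$, within its tract by $O(n^{-4}2^{j-n})$. These errors add up to at most $1$ if $N$ is large. So, by induction, all real parts stay at least $Q+2$ and the cutoff does equal $1$. Passing to the limit gives \eqref{close} and the stated address.
\end{proof}

Let $\omega=(\omega_n)_{n\ge N}$ be independent random variables, uniform on $[0,1]$. Define $k(\omega)_{n,m}=\lfloor\omega_nn^{-4}e^m\rfloor$.

\begin{lem}\label{random}
Fix $z\in A$ and a sequence $\omega'$ in $[0,1]$, and let $k=k(\omega)-k(\omega')$. Then $\theta(\Phi_k(z))$ is an endpoint for almost every $\omega$.
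\end{lem}

\begin{proof}
The array $k$ is admissible. Let $y=\theta(\Phi_k(z))$ and $e=e(y)$, with $F_0$-iterates $y_n$ and $e_n$, and write $k_n=k_n(z)$. By uniqueness of shadowing, $y_n-2\pi ik_n$ depends only on the $\omega_j$ with $j>n$. Hence the same is true of $p=e_n-2\pi ik_n$ and of $x=\Real y_n\simeq\Real z_n$. The inverse branch $G$ sending $y_n$ to $y_{n-1}$ is independent of $\omega$ up to an additive constant.

Condition on the $\omega_j$ with $j>n$. The integer $k_n$ depends only on $\omega_n$. It takes each value with probability $O(n^4/x)$, and it satisfies $2\pi|k_n|+1\le x$. Call an integer $l$ in this range bad if
\[
\diam G([p+2\pi il,\,p+2\pi il+x])\ge(3/2)^n .
\]
Moving the segment vertically by at most $1$ changes this diameter by at most $1$. So Lemma \ref{length area}(b) shows that there are $O(x(2/3)^n)$ bad integers. Thus $k_n$ is bad with probability $O(n^4(2/3)^n)$.

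By the Borel-Cantelli lemma, almost surely only finitely many $k_n$ are bad. Lemma \ref{key} then gives $y=e$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof main}

Bi-Lipschitz maps of planar sets change $\Haus^h$ by at most a bounded factor. Among the points of $J_Q$ with $\Real z_n\to\infty$, let $E'$ consist of those for which $\theta(z)$ is an endpoint, and let $H'$ consist of the others. By Lemma \ref{borel}, these sets are Borel and $\exp E'\subset E(f)$. Also, every point of $H(f)$ has an iterate in $\exp(H'\cap J_{Q+3})$.

Suppose $\Haus^h(H(f))>0$. The iterates of $f$ are locally bi-Lipschitz off a countable set, so $\Haus^h(H'\cap J_{Q+3})>0$. Frostman's lemma for Borel sets \cite[Chapter II]{Car} gives a probability measure $\mu$ on $H'\cap J_{Q+3}$ that vanishes on all $\Haus^h$-null sets.

For each $z$, almost every $b$ satisfies the inequality in \eqref{margin} for all large $n$, since $\sum n^{-2}<\infty$. By Fubini's theorem we may fix $b$ and $N$, restrict $\mu$ and renormalize it, so that it is supported on a compact set $A\subset H'$ as in Section \ref{shift sec}.

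Let $\nu_\omega$ be the image of $\mu$ under $\Phi_{k(\omega)}$. It vanishes on $\Haus^h$-null sets. By Lemma \ref{random} with $\omega'=0$ and Fubini's theorem, $\nu_\omega(E')=1$ for almost every $\omega$.

We claim that for each fixed $\omega'$, the measures $\nu_\omega$ and $\nu_{\omega'}$ are mutually singular for almost every $\omega$. Suppose $\Phi_{k(\omega)}(z)=\Phi_{k(\omega')}(z')$ with $z,z'\in A$. By \eqref{close}, $|\Real z_n-\Real z'_n|\le2$ for all $n$. Let $n\ge N$.
\begin{itemize}
\item If $\Real z_n\ge n^3$, then \eqref{margin} forces $m_n(z)=m_n(z')$.
\item If $\Real z_n<n^3$, then every admissible array vanishes at both $(n,m_n(z))$ and $(n,m_n(z'))$.
\end{itemize}
In either case $k(\omega')_n(z')=k(\omega')_n(z)$. Uniqueness of shadowing now gives
\[
z'=\Phi_{k(\omega)-k(\omega')}(z).
\]
But $\theta(z')$ is not an endpoint. By Lemma \ref{random}, for each $z$ this happens with probability zero. So $\nu_\omega(\Phi_{k(\omega')}(A))=0$ almost surely, which proves the claim.

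If $\Haus^h$ were $\sigma$-finite on $E(f)$, it would be $\sigma$-finite on $E'$. Almost every $\nu_\omega$ would then have a density in the separable space $L^1(E',\Haus^h)$. Cover this space by countably many balls of radius $1/2$. Mutually singular probability measures are distance $2$ apart, so by the claim each ball contains $\nu_\omega$ only for a null set of $\omega$. This is a contradiction.

Taking $h(r)=r^2$ shows that $H(f)$ has zero area. Taking $h(r)=r^t$ shows that $\dim E(f)\ge\dim H(f)$, so $\dim E(f)=\dim I(f)$. \qed

\begin{proof}[Proof of Corollary \ref{bouquet}]
By \cite{PR}, $f$ is criniferous. Rempe \cite{Rarc} proved that a non-escaping point of a disjoint-type Julia set is a terminal point of its component, which here means that it is the endpoint. So if $z$ is not an endpoint, there is an escaping point $w$ before $z$ on its hair. Some $f^n(w)$ lies on a ray tail. Since $I(f)\subset\Julia(f)$ by \cite{EL}, this ray tail lies in a hair and has $f^n(z)$ as an interior point. Thus the non-endpoints are exactly $H(f)$, and $E(f)$ consists of endpoints. Apply Theorem \ref{main}.
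\end{proof}

\section{From tracts to entire functions}\label{models}

Both examples use the following theorem of Rempe \cite[Theorem 1.7]{Rapp}. Let
\[
W=\{x+iy:x>-14\log^+|y|\}.
\]
Suppose $\Psi$ maps an unbounded simply connected domain $\Omega$ conformally onto $W$, and $\Psi^{-1}(w)\to\infty$ as $w\to\infty$. Then there is an $f\in\classB$ such that, as $z\to\infty$, $f=e^\Psi+O(1/z)$ in $\Omega$ and $f=O(1/z)$ outside $\Omega$.

\begin{lem}\label{realize}
Suppose $T\subset\rhp$ is disjoint from its translates, $G:\rhp\to T$ is conformal, and $\Real G(w)\to\infty$ as $w\to\infty$. There are $f\in\classB$, $Q\ge100$ and a univalent map $\lambda:\rhp_Q\to\rhp$ such that
\begin{equation}\label{lambda}
\lambda(w)=w+O(\log|w|),\quad|\lambda'-1|\le\tfrac12,\quad\Real\lambda(w)\ge\Real w,\quad|\lambda(w)|\simeq|w|,
\end{equation}
and the following holds for every $\kappa>Q+1$. The function $f_\kappa(z)=f(e^{-\kappa}z)$ is of disjoint type, and it has a logarithmic transform $\widetilde F$ over $\rhp_Q$ whose inverse branches are
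\[
\widetilde G+2\pi ik\quad(k\in\integers),\qquad\text{where }\widetilde G=G\circ\lambda+\kappa .
\]
\end{lem}

\begin{proof}
For large $M$, the map $\lambda_0(w)=w+14\log(w+M)$ sends $W$ into $\rhp$. It is univalent, because its derivative is uniformly close to $1$ and $W$ is bounded by a Lipschitz graph. Apply the theorem with $\Psi^{-1}=\exp\circ G\circ\lambda_0$.

The resulting $f$ is bounded outside $\Omega$, and $f(\Psi^{-1}(w))=e^w+O(1)$ on $W$. For large $Q$, on $\rhp_{Q-1}$ the right side equals $\exp(w+\eta(w))$, where $\eta$ and $\eta'$ are uniformly small. Let $\iota$ be the inverse of $w\mapsto w+\eta(w)$ on $\rhp_Q$, and put $\lambda=\lambda_0\circ\iota$. Then \eqref{lambda} holds, $\exp G(\lambda(\rhp_Q))=\{|f|>e^Q\}$, and $f(\exp G(\lambda(w)))=e^w$. In particular $S(f)\subset\overline D(0,e^Q)$. If $\kappa>Q+1$, then $f_\kappa$ maps $\overline D(0,e^{Q+1})$ into $\overline D(0,e^Q)$.
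\end{proof}

As before, $\Julia(f_\kappa)$ is the exponential of the set where all iterates of $\widetilde F$ are defined. From now on $z_n=\widetilde F^n(z)$, and $F=G^{-1}$ denotes the conformal map of the model tract $T$. By Rouch\'e's theorem, every large $v$ with $\Real v\ge|v|^{3/4}$ lies in the range of $\lambda$, and
\begin{equation}\label{rouche}
\lambda^{-1}(v)=v+O(\log|v|).
\end{equation}

\section{A Cantor bouquet with two-dimensional hairs}\label{zigzag}

Let $\varepsilon_m=2^{-m^2}$. On each block $[2^m,2^{m+1}]$, $m\ge10$, let $Z$ be the triangle wave with period $\varepsilon_m$ that vanishes at the ends of the block and oscillates between $\pm2^{m+4}$. Put
\[
T=\{x+iy:x>2^{10},\ |y-Z(x)|<1\}.
\]
Choose $G$ with $G(0)=2^{10}$ and $G(\infty)=\infty$, and let $f_\kappa$ be given by Lemma \ref{realize}.

Vertical lines cut $T$ into two connected pieces. A short semicircle about $0$ with radius in $(t,2t)$ maps into $D(G(t),C_0)$. Therefore points inside it have $\Real G\le\Real G(t)+C_0$, and points outside it have $\Real G\ge\Real G(t)-C_0$. Together with \eqref{EL} and \eqref{lambda}, this gives
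\begin{equation}\label{monotone}
\Real\widetilde G(w)\le\Real\widetilde G(w')+C+C\log^+|w/w'|\qquad(w,w'\in\rhp_Q).
\end{equation}

In particular, along any hyperbolic geodesic to $\infty$ in a tract of $\widetilde F$, the real part never drops by more than $C$. This is uniformly bounded wiggling in the sense of \cite{RRRS}. The tracts also have bounded slope, since $|\Imag z|\lesssim\Real z$ on $T$. By \cite[Proposition 5.4]{RRRS}, these two properties imply a uniform head-start condition. By \cite[Corollary 6.3]{BJR}, a disjoint-type function with such a condition has a Cantor bouquet as its Julia set.

\begin{proof}[Proof of Theorem \ref{thick}]
Call $p=x+iZ(x)$ a \emph{midpoint} of block $m$ if $x$ lies in this block, at distance at least $\varepsilon_m$ from its ends, and $|Z(x)|\le2^{m+3}$. Then $\dist(p,\partial T)\simeq\varepsilon_m2^{-m}$. Moreover, $p$ is the center of a square in $T$ with one side on each of the two walls of $T$. Each wall thus has harmonic measure at least $1/4$ from $p$, so $|\arg F(p)|\le\pi/4$.

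Fix $t\in(1,2)$ and a point $z$ with $e^z\in\Julia(f_\kappa)$. Let $G_n=\widetilde G+2\pi ik_n$ be the branch sending $z_{n+1}$ to $z_n$. Then $|k_n|\lesssim|z_n|$. For a large constant $K$, say that $v$ is \emph{$n$-central} if $|\arg v|\le\pi/3$ and $|v|\ge K|z_n|$. Put $\Delta(v)=\overline D(v,|v|/100)$.

Suppose $v$ is $n$-central. The disk $D(v,|v|/200)-\kappa-2\pi ik_n$ contains a square of side $\simeq|v|$ inside one rectangle $[2^m,2^{m+1}]\times[-2^{m+3},2^{m+3}]$, with $2^m\simeq|v|$. In this square choose $M\simeq(|v|/\varepsilon_m)^2$ midpoints $p_j$ that are at least $3\varepsilon_m$ apart. Put $v_j=\lambda^{-1}(F(p_j))$.

Since $\Real G_n(v_j)-\Real z_n\ge K|z_n|/3$, estimate \eqref{monotone} gives $|v_j/z_{n+1}|\ge e^{cK}\ge K$. So, by \eqref{rouche}, each $v_j$ is $(n+1)$-central. By Koebe's theorem, the sets $G_n(\Delta(v_j))$ have diameter $\simeq\varepsilon_m2^{-m}$. They lie in $\Delta(v)$ and are at least $\varepsilon_m$ apart.

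Start with one $0$-central point and repeat this construction. The pieces $P=G_0\circ\dots\circ G_{n-1}(\Delta(v))$ shrink to a Cantor set of points with the same address as $z$. The maps defining the pieces have uniformly bounded distortion. Define a measure $\mu$ by dividing the mass of each piece equally among its $M$ children. We have
\[
1/M\lesssim\varepsilon_m^22^{-2m},\qquad\frac{\diam(\text{child})}{\diam P}\simeq\varepsilon_m2^{-2m}.
\]
If $K$, and hence $m$, is large, the first quantity is less than the $t$th power of the second. By induction, $\mu(P)\lesssim(\diam P)^t$ for all pieces.

Let $U$ be a subset of the Cantor set with more than one point, and let $P$ be the smallest piece containing it. The corresponding subset of $\Delta(v)$ has diameter $\rho\ge\varepsilon_m$, so it meets $O((\rho/\varepsilon_m)^2)$ children. Hence
\[
\mu(U)\lesssim(\rho/|v|)^2\mu(P)\lesssim(\rho/|v|)^t(\diam P)^t\lesssim(\diam U)^t .
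\]
By the mass distribution principle, the hair through $e^z$ has dimension at least $t$.
\end{proof}

\section{The spiral tract}\label{spiral}

We now build the tract for Theorem \ref{reverse}. Put $a(y)=y^{1/4}$ and $d(y)=\exp(-y^{1/4})$, and fix a large integer $y_0$. The band
\[
V=\{x+iy:y>y_0,\ a(y-2\pi)<x<a(y)\}
\]
is disjoint from its translates, and the translates of $\overline V$ cover a right half-plane. Let $T\subset V$ be the union of the following sets, where $j\ge y_0$ runs over the integers:
\begin{itemize}
\item the \emph{channel} $\{a(y)-d(y)<x<a(y),\ y>y_0\}$;
\item the \emph{cells} $\{a(y-2\pi)<x<a(y)-d(y),\ j<y<j+1\}$;
\item the \emph{gates} $\{x=a(y)-d(y),\ |y-j-\frac12|<g_j\}$, where $g_j=\exp(-\sqrt j/d(j))$.
\end{itemize}
Thus $T$ is a very thin channel with a row of much wider cells on its left. Each cell is attached through one tiny gate. The domain $T$ is simply connected and dense in $V$.

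Let $p(y)=a(y)-d(y)/2+iy$ be the midline of the channel. Choose $G:\rhp\to T$ with $G(0)=p(y_0)$ and $G(\infty)=\infty$. A point $\zeta\in T$ of height $y=\Imag\zeta$ is \emph{deep} if $\dist(\zeta,\partial T)>2d(y)$. Deep points lie in the cells.

\begin{lem}\label{geometry}
There is a strictly increasing unbounded function $\psi(r)$, defined for large $r$, with $0<r\psi'(r)\le1$ and with the following properties.
\begin{enumerate}
\item[(a)] $|G(w)-p(\psi(|w|))|\le C$ for all large $w\in\rhp$.
\item[(b)] If $\zeta$ is deep and its height $y$ is large, then $w=F(\zeta)$ satisfies
\[
\log|w|\ge\frac1{d(y)},\qquad\Imag w\ge\frac9{10}|w|,\qquad\Real w\ge|w|^{3/4},
\]
and $\psi(\Real w)\le y-c\sqrt y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\ge y_0+1$. After magnifying by $1/d(y)$, the channel near $p(y)$ is close to a straight strip, and the gates are negligibly small. So the left and right parts of $\partial T$ each have harmonic measure at least $1/6$ from $p(y)$. They correspond to the upper and lower halves of $i\mathbb R$, respectively. Hence $|\arg F(p(y))|\le\pi/3$. Put $r(y)=|F(p(y))|$.

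The hyperbolic metric of $T$ is comparable to $|dz|/\dist(z,\partial T)$. Every cross-section of the channel away from the gates separates $T$. So for $y'\ge y+1$, the hyperbolic distance from $p(y)$ to $p(y')$ is comparable to $\int_y^{y'}ds/d(s)$, which is large. This distance also equals $|\log(r(y')/r(y))|+O(1)$. Since $r$ is continuous and tends to $\infty$, we get
\begin{equation}\label{levels}
\log\frac{r(y')}{r(y)}\simeq\int_y^{y'}\frac{ds}{d(s)}\qquad(y'\ge y+1).
\end{equation}
Define $\psi(r(j))=j$ for large integers $j$, and interpolate linearly in $\log r$. Then
\begin{equation}\label{slope}
r\psi'(r)\simeq d(\psi(r)).
\end{equation}

(a) A short semicircle about $0$ with radius in $(r(j),2r(j))$ maps to within $C$ of $p(j)$. The parts of $T$ below and above any integer height are connected. So $F$ maps points of height less than $j-C$ inside this semicircle, and points of height greater than $j+C$ outside it. This gives $|\Imag G(w)-\psi(|w|)|\le C$. Every point of $T$ of height $y$ is within distance $1$ of $p(y)$, so (a) follows.

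(b) Suppose $\zeta$ lies in cell $j$, and let $q=p(j+\frac12)$. Any path from $\zeta$ to $q$ passes through the gate, so it has hyperbolic length $\gtrsim\log(d(j)/g_j)$. On the other hand, we can travel inside the cell to a point at distance $\simeq d(j)$ from the gate, using hyperbolic length $O(1/d(j))$. We then pass straight through the gate to $q$, using length $O(\log(1/g_j))$. The hyperbolic distance from $\zeta$ to $q$ is therefore $\simeq\sqrt y/d(y)$.

By (a) and \eqref{levels}, the hyperbolic distance from $F(q)$ to $|w|$ is $O(1/d(y))$. The distance from $w$ to $|w|$ is comparable to $\log(|w|/\Real w)$, up to a bounded error. Consequently
\[
\log\frac{|w|}{\Real w}\simeq\frac{\sqrt y}{d(y)},\qquad\log|w|\simeq\int_{y_0}^y\frac{ds}{d(s)}\simeq\frac{y^{3/4}}{d(y)} .
\]
So $|w|^{3/4}\le\Real w=o(|w|)$. The cells lie to the left of the midline, whose image lies in $|\arg|\le\pi/3$ near $\infty$. Hence $\Imag w>0$. Finally, \eqref{slope} and the fact that $d$ is decreasing give
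\[
\psi(|w|)-\psi(\Real w)\gtrsim d(y)\log\frac{|w|}{\Real w}\gtrsim\sqrt y ,
\]
while $\psi(|w|)=y+O(1)$ by (a).
\end{proof}

\section{Good orbits lie on hairs}\label{good sec}

Apply Lemma \ref{realize} to the spiral tract and fix $\kappa$. In this section, constants may depend on $\kappa$. Let $y_*$ be large. A point is \emph{good} if it has the form $z=\zeta+\kappa+2\pi ik$, where $\zeta$ is deep and has height $y\ge y_*$. By Lemma \ref{geometry}(b) and \eqref{rouche}, $w=\widetilde F(z)$ is then defined, and
\begin{equation}\label{good}
\Real w\ge\max(|w|^{2/3},\,2\Real z),\qquad\Imag w\ge|w|/2,\qquad\psi(\Real w)\le y-c\sqrt y .
\end{equation}

\begin{lem}\label{hairs}
If $y_*$ is large enough and all the iterates $z_n$ are good, then $e^z\in H(f_\kappa)$.
\end{lem}

\begin{proof}
For $n\ge1$ write $z_n=\zeta_n+\kappa+2\pi ik_n$. Put $y_n=\Imag\zeta_n$, $b_n=-2\pi k_n$ and $G_n=\widetilde G+2\pi ik_n$. Define
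\[
c_n(y)=p(y)+\kappa+2\pi ik_n .
\]
Then $|z_n-c_n(y_n)|\le1$ and $\Imag c_n(y)=y-b_n$. By \eqref{good}, $y_n\to\infty$, the number $y_n-b_n=\Imag z_n$ is large and positive, and
\[
y_n-b_n\le(\Real z_n)^{3/2}\le y_n^{2/5}.
\]
On $[b_n,\infty)$ the real and imaginary parts of $c_n$ are non-negative and increasing. So the map
\[
\psi_n(y)=\psi(|c_{n+1}(y)|),\qquad y\ge b_{n+1},
\]
is strictly increasing, unbounded and $\frac12$-Lipschitz. The last inequality in \eqref{good} gives
\[
\psi_n(b_{n+1})\le\psi(\Real z_{n+1})+1\le y_n-c\sqrt{y_n}+1<b_n .
\]
Hence $\varphi_n=\psi_n^{-1}$ maps $[b_n,\infty)$ into $[b_{n+1},\infty)$, and it at least doubles distances. By Lemma \ref{geometry}(a) and \eqref{lambda},
\[
|G_n(c_{n+1}(\varphi_n(y)))-c_n(y)|\le C\qquad(y\ge b_n).
\]

Each $G_n$ contracts distances by a factor of at least $2$. So the limits
\[
\Gamma_n=\lim_{N\to\infty}G_n\circ\dots\circ G_{N-1}\circ c_N\circ\varphi_{N-1}\circ\dots\circ\varphi_n
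\]
exist uniformly on $[b_n,\infty)$. They satisfy
\[
|\Gamma_n-c_n|\le2C,\qquad\widetilde F\circ\Gamma_n=\Gamma_{n+1}\circ\varphi_n .
\]
Each $\Gamma_n$ is injective, because the $\varphi_n$ separate distinct points exponentially fast. Each $\Gamma_n$ tends to $\infty$, and $\Real\Gamma_n\ge\Real z_n-C\to\infty$. Thus $\exp\circ\Gamma_1$ is a ray tail.

Finally, $|\psi_n(y_{n+1})-y_n|\le C$ by Lemma \ref{geometry}(a). Since $y_n-b_n$ is large, the numbers
\[
y_n'=\lim_{N\to\infty}\psi_n\circ\dots\circ\psi_{N-1}(y_N)
\]
are defined. They satisfy $|y_n'-y_n|\le2C$, $y'_n>b_n$ and $\varphi_n(y_n')=y'_{n+1}$. Uniqueness of shadowing gives $z_1=\Gamma_1(y_1')$, so $e^{z_1}$ is an interior point of the ray tail.
\end{proof}

\section{Proof of Theorem \ref{reverse}: other orbits are rare}\label{rare}

As in \cite{Sta} and \cite{AB}, the upper bounds come from an initial covering and an estimate for sums over preimages.

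\begin{lem}\label{transfer}
For each $t>1$ there is a constant $C(t)$, independent of $\kappa$, such that
\[
\sum_{k\in\integers}|\widetilde G'(w+2\pi ik)|^t\le C(t)(\Real w)^{-(t-1)/2}\qquad(w\in\rhp_Q).
\]
\end{lem}

\begin{proof}
Decompose $T$ into Whitney squares $P$, with side lengths $\ell_P$. On each square $\Real F$ is comparable to a constant $u_P$, and $\diam F(P)\lesssim u_P$. By \eqref{lambda}, the points $v_k=\lambda(w+2\pi ik)$ have real part at least $\Real w$ and are at least $\pi$ apart in the vertical direction. So $F(P)$ contains $O(u_P)$ of them, and it contains none unless $u_P\gtrsim\Real w$. By Koebe's theorem, each $v_k\in F(P)$ contributes $O((\ell_P/u_P)^t)$ to the sum. The sum is therefore at most
\[
C\sum_{u_P\gtrsim\Real w}\ell_P^tu_P^{1-t}\le C(\Real w)^{-(t-1)/2}\sum_{u_P\gtrsim1}\ell_P^tu_P^{-(t-1)/2}.
\]

It remains to show that the last series converges. Between heights $j-1$ and $j+2$, $\partial T$ consists of a bounded number of curves of bounded length. So there are $O(2^m)$ squares of side $2^{-m}$ meeting heights $[j,j+1]$, and together all squares at these heights contribute $O(1)$. Now let $j$ be large. The squares with $\ell_P\le Cd(j)$ contribute $O(d(j)^{t-1})$. The others consist of deep points, so they have $u_P\gtrsim\exp(1/(2d(j)))$ by Lemma \ref{geometry}(b). Both contributions are summable in $j$.
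\end{proof}

Let $B$ be the set of points of $\rhp_\kappa$ that are not good. Recall that $T$ is dense in $V$ and that the translates of $\overline V$ cover a half-plane. So, modulo $2\pi i$, the set $B$ is covered by a bounded set together with $O(1/d(j))$ disks of radius $O(d(j))$ for each $j$. Hence $B$ is covered modulo $2\pi i$ by disks $D_i$ of radius at most $1$ with
\begin{equation}\label{initial}
\sum_i(\diam D_i)^t<\infty\qquad\text{for every }t>1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{reverse}]
Fix $t>1$. Choose $R(t)>Q+10$ so that the sum in Lemma \ref{transfer} is at most $1/2$ on $\rhp_{R(t)-5}$. Let $Y_t$ be the set of points whose orbits stay in $\rhp_{R(t)}$ and enter $B$ infinitely often.

Consider those $z\in Y_t$ with $z_n\in D_i$ modulo $2\pi i$. They are covered by images of $D_i$ under inverse branches of $\widetilde F^n$ for which all the intermediate images lie in $\rhp_{R(t)-5}$. By the chain rule and Koebe's theorem, the $t$th powers of the diameters of these images sum, modulo $2\pi i$, to $O(2^{-n}(\diam D_i)^t)$. Sum over $i$ and over $n\ge N$, use \eqref{initial}, and let $N\to\infty$. This gives $\dim Y_t\le t$.

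By Lemma \ref{hairs}, the orbit of a point of $\Julia(f_\kappa)\setminus H(f_\kappa)$ enters $\exp B$ infinitely often. So every point of $E(f_\kappa)$ has an iterate in $\exp Y_t$, for every $t>1$. Thus $\dim E(f_\kappa)\le1$. If we take $\kappa>R(1+\delta)$, then the whole Julia set lifts to $\rhp_{R(1+\delta)}$, and
\[
\dim\big(\Julia(f_\kappa)\setminus H(f_\kappa)\big)\le1+\delta .
\]

For the area, take $R>\max(R(2),\kappa)$. By \eqref{initial}, $B$ has finite area modulo $2\pi i$. Real parts increase at good points. So the change of variables formula shows that the points of $\rhp_R$ that first enter $B$ at time $n$ have area at most $2^{-n}$ times that of $B$, modulo $2\pi i$. The cylinder $\rhp_R/2\pi i\integers$ has infinite area, and all of it except a set of finite area consists of points whose iterates are all good. By Lemma \ref{hairs}, $H(f_\kappa)$ has infinite area.
\end{proof}

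\begin{proof}[Proof of Corollary \ref{speiser}]
Let $f$ be the function just constructed. Bishop's approximation theorem \cite{Bis} gives a $g\in\classS$ with two critical values and no finite asymptotic values, and a quasiconformal map $\phi$ of the plane, such that $g\circ\phi=f$ wherever $|f|$ is large. The function $g$ may have other tracts as well. Apply \cite[Theorem 3.1]{Rrig} to the logarithmic transforms of $f$ and of the restriction of $g$ to the corresponding tract. This gives an $R'$ and a quasiconformal map $\Theta$ of the plane with $\Theta\circ f=g\circ\Theta$ at all points whose $f$-orbits stay in $\{|z|\ge R'\}$.

Taking $R$ large in the last proof gives a set of positive area consisting of interior points of ray tails whose orbits stay in this region. The map $\Theta$ sends these ray tails to ray tails of $g$, and it preserves positive area.
\end{proof}

By Theorem \ref{main}, neither $f$ nor $g$ is criniferous. Some questions remain. We have no control over the extra tracts of $g$; can the dimension bounds of Theorem \ref{reverse} be achieved in $\classS$? For a disjoint-type Cantor bouquet, the dimension of the non-endpoints is at most that of the endpoints; which pairs of values occur? We have also not computed the dimension of the hairs in the examples of \cite{AB}, where the expected value is $1$.

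\end{document}
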